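\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}

\title{The boundary likelihood ratio in two-component mixtures:\\ a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the density ratio in a two-component mixture belongs to the Cauchy domain of attraction, the likelihood-ratio statistic for a zero mixing weight vanishes with null probability tending to one. Battey, McCullagh and Xiang found that, given that it is positive, the statistic converges in distribution to $-2U-2\log(1-U)$, with $U$ uniform on $(0,1)$. This paper gives a short proof that covers the whole domain of attraction. One truncation and one second-moment bound control the sample with its maximum removed, and two inequalities for $\log(1+x)$ then determine the maximized likelihood. The argument also yields the probability of a positive estimate and the conditional joint limit of the sample sum and maximum. It needs no characteristic functions, de~Bruijn conjugates, limit theory for order statistics or large-deviation theorems.

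\bigskip
\noindent\emph{Some key words:} boundary parameter; Chebyshev's inequality; likelihood-ratio statistic; regular variation; trimmed sum.
\end{abstract}

\section{Introduction}\label{secIntro}

Consider the mixture $(1-\theta)F_0+\theta F_1$, $0\le\theta\le1$, of two known distributions whose densities $f_0$ and $f_1$ are positive on the same set. Write $h=f_1/f_0$ and, for a sample $X_1,\ldots,X_n$, put $Z_i=h(X_i)-1$. Measured from its value at $\theta=0$, the log likelihood is
\[
l(\theta)=\sum_{i=1}^n\log(1+\theta Z_i).
\]
Let $\hat\theta_n$ be its smallest maximizer in $[0,1]$, and let $\Lambda_n=2l(\hat\theta_n)$. The function $l$ is concave, with $l(0)=0$ and $l'(0)=S_n:=\sum_i Z_i$, so
\begin{equation}\label{eqEvents}
\{\Lambda_n>0\}=\{\hat\theta_n>0\}=\{S_n>0\}.
\end{equation}

Under the null law $\PP_0$ the observations are independent draws from $F_0$, which makes the $Z_i$ independent and identically distributed with
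\begin{equation}\label{eqMean}
Z_i\ge-1,\qquad E(Z_i)=0.
\end{equation}
The case of interest is that in which $h(X_1)$, or equivalently $Z_1$, is in the domain of attraction of the maximally skew Cauchy law. It arises, for instance, when $F_0$ is Gaussian and $F_1$ is Cauchy or Laplace. For a variable bounded below, the classical criterion \citep[section~35, Theorem~2]{GK} says that this hypothesis holds if and only if $\bar F(x)=\PP_0(Z_1>x)$ is everywhere positive and
\begin{equation}\label{eqRV}
\lim_{x\to\infty}\frac{\bar F(yx)}{\bar F(x)}=\frac1y\qquad\text{for every }y>0.
\end{equation}
We work with the hypothesis in this form, and use nothing else about stable laws.

The main theorem of \citet[Theorem~7.2]{BMX}, henceforth BMX, states that the null distribution of $\Lambda_n$ given $\Lambda_n>0$ then converges to the distribution $G$ with quantile function
\begin{equation}\label{eqG}
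G^{-1}(u)=-2u-2\log(1-u),\qquad 0\le u<1.
\end{equation}
It rests on their Theorem~7.1, a conditional limit theorem for the sum and the maximum of the $Z_i$. Our purpose is to derive both theorems directly from \eqref{eqMean} and \eqref{eqRV}.

\section{Preliminary observations and outline of the proof}\label{secPrelim}

Throughout, $a\sim b$ indicates that $a/b\to1$, and $U$ denotes a uniform variable on $(0,1)$. Let $J$ be the first index at which $Z_1,\ldots,Z_n$ attain their maximum, and define
\[
M_n=Z_J,\qquad D_n=-\sum_{i\ne J}Z_i=M_n-S_n,\qquad Q_n=\sum_{i\ne J}Z_i^2 .
\]
The estimate is positive exactly when the maximum $M_n$ exceeds the deficit $D_n$ of the other terms.

The proof has a probabilistic part and a deterministic part. In \S\ref{secSums} we choose a scale $T_n$ and show that $D_n/T_n$ is near one and $Q_n/T_n^2$ is near zero, except on an event of probability negligible beside $p_n=n\bar F(T_n)$. Second moments suffice for this because lowering a truncation level from $T_n$ to $\eta T_n$ leaves the mean of the truncated sum asymptotically unchanged, but multiplies its variance by about $\eta$. Conditioning on $S_n>0$ therefore amounts to conditioning on $M_n>T_n$, whose effect can be read from \eqref{eqRV}.

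In \S\ref{secLR} we show that $\Lambda_n$ is within $2Q_n/D_n^2$ of $G^{-1}(S_n/M_n)$ for every sample with $S_n>0$ and $D_n\ge2$. This completes the proof. Section~\ref{secRates} evaluates $T_n$ and $p_n$ for the particular tails studied by BMX.

\section{Existing literature}

If the density ratio has finite variance, the conditional limit is $\chi^2_1$ by the boundary theory of \citet{Chernoff} and \citet{SelfLiang}. The limit $G$ is due to BMX, as is the non-quadratic function $\tilde l$ used in \S\ref{secLR}. Their derivation starts from the stable limit of $S_n$. It finds the scaling by de~Bruijn conjugation, the centring from a sine integral, and the tail of the limit law by Fourier inversion. It then represents the top order statistics by exponential spacings, and controls the $r$th log-likelihood derivative through a stable law of index $1/r$. The centring and the joint limit are worked out for the parametric tails of \S\ref{secRates}, although the likelihood-ratio theorem is stated for the whole domain of attraction.

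To obtain $\PP_0(S_n>0)$, BMX evaluate the tail of the limit law at a point that diverges with $n$, a step that requires more than weak convergence. The necessary large-deviation estimate is Theorem~2.1 of \citet{Berger}, who proves it through Fuk--Nagaev inequalities and deduces the asymptotic probability of a positive sum in his section~3.1. \citet{AL} show how estimates of this kind determine the conditional law of the whole sample. A Pareto limit for the single large term of a conditioned random walk appears in \citet{Durrett} for negative drift, and in \citet{KR} for centred walks of Cauchy type under a different conditioning. None of these results is used below.

The tools that we do use are old. Truncating, discarding samples with two large terms, and applying Chebyshev's inequality is the method of \citet{Heyde67,Heyde68}. Choosing a scale by equating it to a truncated mean is familiar from the generalized weak law of large numbers \citep[section~VII.7]{Feller}. Lemma~\ref{lemTail} is a special case of Karamata's theorem \citep[section~1.5]{BGT}, and is proved here for completeness. The simplification comes from two observations. First, one second-moment bound at scale $T_n$ controls both $D_n$ and $Q_n$ accurately enough to survive the conditioning, so the finer stable scale is never needed. Second, $\tilde l$ lies above $l$ everywhere, so its accuracy has to be checked at only one point.

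\section{Conditional limit distribution for sums}\label{secSums}

\subsection{Stabilizing sequence}

In this section $Z_1,Z_2,\ldots$ are any independent and identically distributed variables satisfying \eqref{eqMean} and \eqref{eqRV}. Since the mean is zero,
\[
m(t):=\int_t^\infty\bar F(x)\,dx=-E\{\min(Z_1,t)\},\qquad t\ge0 .
\]
The function $m$ is positive, continuous and decreasing, so the equations
\begin{equation}\label{eqT}
T_n=n\,m(T_n),\qquad p_n=n\bar F(T_n)
\end{equation}
define unique positive numbers $T_n$ and $p_n$. For each fixed $t$ we eventually have $nm(t)>t$, and hence $T_n\to\infty$.

\begin{lemma}\label{lemTail}
We have $p_n\to0$, and $E\{\min(Z_1,t)^2\}\le4t^2\bar F(t)$ for all large $t$.
\end{lemma}

\begin{proof}
By \eqref{eqT}, \eqref{eqRV} and Fatou's lemma,
\[
\liminf_{n\to\infty}\frac1{p_n}
=\liminf_{n\to\infty}\int_1^\infty\frac{\bar F(yT_n)}{\bar F(T_n)}\,dy
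\ge\int_1^\infty\frac{dy}y=\infty .
\]
The second moment is at most $1+v(t)$, where $v(t)=\int_0^t2x\bar F(x)\,dx\ge t^2\bar F(t)$. Doubling $t$ asymptotically doubles $t^2\bar F(t)$, so the increasing function $v$ tends to infinity. Thus \eqref{eqRV} may be integrated to give $v(2t)=\int_0^t8x\bar F(2x)\,dx\sim2v(t)$, and
\[
1+v(t)\sim v(2t)-v(t)=\int_t^{2t}2x\bar F(x)\,dx\le3t^2\bar F(t).\qedhere
\]
\end{proof}

\subsection{Sum and maximum given positivity}

\begin{theorem}\label{thmJoint}
Under \eqref{eqMean} and \eqref{eqRV}, $\PP(S_n>0)\sim p_n$. Conditionally on $S_n>0$,
\[
\biggl(\frac{S_n}{T_n},\,\frac{M_n}{T_n},\,\frac{D_n}{T_n},\,\frac{Q_n}{T_n^2}\biggr)
\longrightarrow\biggl(\frac U{1-U},\,\frac1{1-U},\,1,\,0\biggr)
\]
in distribution. In particular, $S_n/M_n\to U$ in conditional distribution.
\end{theorem}

The theorem follows from an unconditional estimate for the sample with its maximum removed.

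\begin{lemma}\label{lemTrim}
For every $\epsilon>0$,
\[
\PP\bigl(|D_n/T_n-1|>\epsilon\ \text{ or }\ Q_n/T_n^2>\epsilon\bigr)=o(p_n).
\]
\end{lemma}

\begin{proof}
Fix $0<\eta<\min(1,\epsilon/3)$, and put
\[
W_i=\min(Z_i/T_n,\eta),\qquad q_n=n\bar F(\eta T_n)\sim p_n/\eta\to0 .
\]
For large $n$ we have $|W_i|\le\eta<\epsilon/3$, and \eqref{eqT} and Lemma~\ref{lemTail} give
\[
|1+nE(W_1)|=\frac n{T_n}\int_{\eta T_n}^{T_n}\bar F(x)\,dx\le q_n<\frac\epsilon3,
\qquad nE(W_1^2)\le4\eta^2q_n .
\]
The probability that two or more of $Z_1,\ldots,Z_n$ exceed $\eta T_n$ is at most $q_n^2$. Outside that event $W_i=Z_i/T_n$ for all $i\ne J$, so
\[
1-\frac{D_n}{T_n}=\sum_{i=1}^n\{W_i-E(W_i)\}+\{1+nE(W_1)\}-W_J,
\qquad\frac{Q_n}{T_n^2}\le\sum_{i=1}^nW_i^2 .
\]
By the inequalities of Chebyshev and Markov, the probability in the lemma is therefore at most
\begin{multline*}
q_n^2+\PP\Bigl(\Bigl|\sum_i\{W_i-E(W_i)\}\Bigr|>\frac\epsilon3\Bigr)
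+\PP\Bigl(\sum_iW_i^2>\epsilon\Bigr)\\
\le q_n^2+4\eta^2q_n\Bigl(\frac9{\epsilon^2}+\frac1\epsilon\Bigr).
\end{multline*}
After division by $p_n$ the bound tends to $4\eta(9/\epsilon^2+1/\epsilon)$, and $\eta$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmJoint}]
For fixed $y>0$ we have $n\bar F(yT_n)\sim p_n/y\to0$, so
\[
\PP(M_n>yT_n)=1-\{1-\bar F(yT_n)\}^n\sim p_n/y .
\]
Fix $z\ge0$ and $0<\epsilon<1$. Since $S_n=M_n-D_n$, Lemma~\ref{lemTrim} gives
\[
\PP\Bigl(\frac{M_n}{T_n}>1+z+\epsilon\Bigr)-o(p_n)
\le\PP\Bigl(\frac{S_n}{T_n}>z\Bigr)
\le\PP\Bigl(\frac{M_n}{T_n}>1+z-\epsilon\Bigr)+o(p_n).
\]
Dividing by $p_n$, and letting $n\to\infty$ and then $\epsilon\to0$, we obtain
\[
\PP(S_n>zT_n)\sim\frac{p_n}{1+z}.
\]
The case $z=0$ is the first assertion. It follows that $\PP(S_n>zT_n\mid S_n>0)$ tends to $1/(1+z)$, the survivor function of $U/(1-U)$. It also follows that the event in Lemma~\ref{lemTrim} has conditional probability tending to zero, so $D_n/T_n\to1$ and $Q_n/T_n^2\to0$ in conditional probability. As $M_n=S_n+D_n$, Slutsky's lemma gives the joint limit.
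\end{proof}

\section{Null limit distribution of the likelihood ratio}\label{secLR}

\begin{theorem}\label{thmLR}
Suppose that, under $\PP_0$, the density ratio $h(X_1)$ is in the domain of attraction of the maximally skew Cauchy law. Then, with $G$ defined by \eqref{eqG},
\[
\lim_{n\to\infty}\PP_0(\Lambda_n\le x\mid\Lambda_n>0)=G(x)\qquad\text{for every }x.
\]
\end{theorem}

\begin{remark}
Theorem~7.2 of BMX is the case in which $F_0$ is standard Gaussian. No symmetry or monotonicity of $h$ is assumed, and $h(X_1)$ may have atoms.
\end{remark}

\begin{proof}
Consider any sample with $S_n>0$ and $D_n\ge2$. Then $R_n=S_n/M_n$ lies in $(0,1)$, and the concave function
\[
\tilde l(\theta)=\log(1+\theta M_n)-\theta D_n
\]
has its maximum at $\tilde\theta=1/D_n-1/M_n\in(0,1/2)$, where
\[
2\tilde l(\tilde\theta)=2\log(M_n/D_n)-2R_n=G^{-1}(R_n).
\]
The difference from the log likelihood is
\[
\tilde l(\theta)-l(\theta)=\sum_{i\ne J}\{\theta Z_i-\log(1+\theta Z_i)\}.
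\]
Now $x-\log(1+x)$ is non-negative, and is at most $x^2$ for $x\ge-1/2$. The first inequality gives $l(\hat\theta_n)\le\tilde l(\hat\theta_n)\le\tilde l(\tilde\theta)$. The second applies to each $\tilde\theta Z_i$, and gives $l(\hat\theta_n)\ge l(\tilde\theta)\ge\tilde l(\tilde\theta)-\tilde\theta^2Q_n$. Since $\tilde\theta<1/D_n$,
\begin{equation}\label{eqSandwich}
G^{-1}(R_n)-2Q_n/D_n^2\le\Lambda_n\le G^{-1}(R_n).
\end{equation}

By \eqref{eqEvents}, conditioning on $\Lambda_n>0$ is conditioning on $S_n>0$. Given that event, Theorem~\ref{thmJoint} and $T_n\to\infty$ show that $D_n\ge2$ with probability tending to one, that $Q_n/D_n^2\to0$ in probability, and that $R_n\to U$ in distribution. The map $G^{-1}$ is a continuous increasing bijection from $[0,1)$ to $[0,\infty)$. By \eqref{eqSandwich}, $\Lambda_n$ therefore converges in conditional distribution to $G^{-1}(U)$, which has the continuous distribution function $G$.
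\end{proof}

\section{Explicit boundary rates}\label{secRates}

This section is not needed for Theorem~\ref{thmLR}. It shows that Theorem~\ref{thmJoint} contains the explicit formulae of BMX. Suppose that $\bar F(x)\sim c/\{xL(x)\}$ for some $c>0$, where $L$ has one of two forms, each with $\beta_0>0$:
\begin{enumerate}
\item[(i)] $L(x)=(\beta_0\log x)^{\delta+1}$ with $\delta>0$; here put $\gamma=0$ and $k=\delta$.
\item[(ii)] $L(x)=(\beta_0\log x)^{\delta+1}e^{(\beta_1\log x)^\gamma}$ with $\beta_1>0$ and $0<\gamma<1$; here put $k=\gamma\beta_1^\gamma$.
\end{enumerate}

\begin{corollary}\label{corRates}
Let $K=c/k$, and let $B_n\to\infty$ satisfy $B_nL(B_n)\sim n$. Then
\[
\PP(S_n>0)\sim k(\log n)^{\gamma-1},\qquad T_n\sim KB_n(\log n)^{1-\gamma}.
\]
\end{corollary}

\begin{remark}
With $c=2/\pi$ these are the rate in Corollary~4.2 of BMX and the scale in their Theorem~7.1. The condition on $B_n$ is the one in their section~4.3. The statement of their Theorem~7.1 has $B_n=n/L(n)$, which meets this condition only when $\gamma<1/2$, because in case (ii)
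\[
\log\frac{L(n)}{L(n/L(n))}\sim\gamma\beta_1^{2\gamma}(\log n)^{2\gamma-1}.
\]
For $\gamma\ge1/2$ that theorem should be read with $B_n$ as defined here.
\end{remark}

\begin{proof}
In both cases $(\log t)^{1-\gamma}/L(t)$ tends to zero and has derivative asymptotic to $-k/\{tL(t)\}$. Integration gives
\begin{equation}\label{eqm}
m(t)\sim K(\log t)^{1-\gamma}/L(t).
\end{equation}
Both $\log L(t)$ and $\log m(t)$ are $o(\log t)$, so $\log B_n\sim\log n\sim\log T_n$. Hence
\[
\PP(S_n>0)\sim p_n=T_n\bar F(T_n)/m(T_n)\sim k(\log n)^{\gamma-1}.
\]
Next put $t_n=KB_n(\log n)^{1-\gamma}$. The derivative of $u\mapsto\log L(e^u)$ is $O(u^{\gamma-1})$, and $\log t_n-\log B_n=O(\log\log n)$, so $L(t_n)\sim L(B_n)\sim n/B_n$. By \eqref{eqm}, $nm(t_n)\sim t_n$. Because $m$ is decreasing, the fixed point $T_n$ of $t\mapsto nm(t)$ lies between $t_n$ and $nm(t_n)$. Thus $T_n\sim t_n$.
\end{proof}

\end{document}
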